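\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\Vt}{\mathcal{V}}
\newcommand{\XX}{\mathbb{X}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[The approximation property of $\F_p(\Mt)$ via nested balls]{The approximation property of Lipschitz free $p$-spaces by way of nested balls}
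\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, B\'{\i}ma and C\'uth proved that the Lipschitz free $p$-space, $0<p\le 1$, over a complete metric space with finitely many accumulation points has the approximation property. We give a short proof of their theorem, based on one Lipschitz estimate and Cantor's intersection theorem. The same argument covers all complete scattered metric spaces, and it yields the intersection theorem for Lipschitz free $p$-spaces.
\end{abstract}

\maketitle

\section{Introduction}\noindent
The Lipschitz free $p$-space $\F_p(\Mt)$ over a metric space $\Mt$, introduced by Albiac and Kalton \cite{AK}, turns Lipschitz maps from $\Mt$ into $p$-Banach spaces into linear operators. It is natural to ask which conditions on $\Mt$ ensure that $\F_p(\Mt)$ has the approximation property.

For $p=1$ much is known. The property can fail for compact $\Mt$ \cite{GO}. It holds if $\Mt$ is uniformly discrete, by a theorem of Kalton \cite{Kalton}, and if $\Mt$ is countable and compact, by a theorem of Dalet \cite{Dalet}. Gartland \cite{Gartland} showed that it passes from local pieces of a complete space to the whole space, which settles the complete discrete case. Aliaga et al.\ \cite{ANPP} reached all complete scattered spaces through their compact reduction principle.

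For $p<1$, the discrete case was raised in \cite[Question 6.3]{AACD21}. It was solved by Albiac, Ansorena, B\'{\i}ma and C\'uth, whose theorem \cite[Theorem 5.1]{AABC} covers complete metric spaces with finitely many accumulation points. Their proof removes the accumulation points with a decomposition from \cite{AACD21}, and passes to a bounded space by means of \cite{AACD22}. It then uses the embedding theorem of C\'uth and Raunig \cite{CR} to build a sequence of multiplication operators, keeping track of Kalton's property and of the accumulated errors. Kuratowski's intersection theorem concludes the argument.

The proof given here needs none of these tools. The only facts about $\F_p(\Mt)$ that it uses are the defining ones. The idea is that if the linearization of a Lipschitz map $f$ cannot be approximated by finite-rank operators, then the same is true of a piece of $f$ supported in a small ball on which $f$ does not vanish. Repeating this, we close in on a point where $f\neq0$, and that point cannot be isolated. Finitely many accumulation points are harmless, because a correction of finite rank makes $f$ vanish at all of them.

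The closest earlier argument is Gartland's for $p=1$ \cite[Sections 3 and 5]{Gartland}, and we share its outline: cut off around finite sets, pass to the limit uniformly on compact sets, and finish with nested balls. Gartland works with families of closed sets and with cut-offs of fixed width. He first reduces to bounded spaces by a theorem of Kalton, and he takes the approximation property near each point as a hypothesis. Here we localize maps instead of sets and, in the manner of a Whitney covering, give the cut-off at a point $e$ a width proportional to $\norm{f(e)}$. This one choice deals with unbounded spaces and with accumulation points at the same time.

Section~\ref{sec:loc} contains the localization argument, and Section~\ref{sec:AP} deduces the theorem from it. Section~\ref{sec:more} records two by-products. We extend the theorem to complete scattered spaces, and we answer \cite[Question 6.4]{AABC} on intersections of free $p$-spaces. We are not aware of earlier proofs of these two statements for $p<1$. Several other questions from \cite{AABC}, related to the Schur $p$-property, have recently been settled in \cite{AAC}.

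\section{Localization of Lipschitz maps into \texorpdfstring{$p$}{p}-Banach spaces}\label{sec:loc}\noindent
Throughout the paper, $0<p\le1$, $(\Mt,d)$ is a complete metric space, and scalars are real. Let $\XX$ be a $p$-Banach space, so that $\norm{u+v}^p\le\norm{u}^p+\norm{v}^p$ for all $u$, $v\in\XX$. We write $\Lip(\Mt,\XX)$ for the vector space of all Lipschitz maps $f\colon\Mt\to\XX$, with no condition at a base point. The Lipschitz constant of $f$ is $\Lip(f)$, and $\supp(f)$ is the closure of the set $\{f\neq0\}$.

\begin{defn}
Let $\Vt$ be a linear subspace of $\Lip(\Mt,\XX)$.
\begin{itemize}
\item We call $\Vt$ \emph{finitely determined} if it contains every $f\in\Lip(\Mt,\XX)$ with the following property: there is a constant $C$ such that, for each finite $E\subset\Mt$, some $g\in\Vt$ with $\Lip(g)\le C$ agrees with $f$ on $E$.
\item We call $z\in\Mt$ a \emph{singular point} of $\Vt$ if every neighbourhood of $z$ contains the support of some Lipschitz map that is not in $\Vt$.
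\end{itemize}
\end{defn}

\begin{lemma}\label{lem:cut}
Let $\Vt$ be finitely determined, $f\in\Lip(\Mt,\XX)\setminus\Vt$, and $r>0$. Then there is $g\in\Lip(\Mt,\XX)\setminus\Vt$ such that
\[
\supp(g)\subset\{f\neq0\}\quad\text{and}\quad\diam(\supp(g))\le r.
\]
\end{lemma}

\begin{proof}
Fix $t>0$ with $t\Lip(f)<1$. If $f(e)\neq0$, let $B_e$ be the closed ball with centre $e$ and radius $t\norm{f(e)}$, and put
\[
\varphi_e(x)=\max\left\{0,\,1-\frac{d(x,e)}{t\norm{f(e)}}\right\},\quad x\in\Mt.
\]
If $f(e)=0$, put $\varphi_e=0$. In the first case $\norm{f(x)-f(e)}<\norm{f(e)}$ for all $x\in B_e$, whence
\begin{equation}\label{eq:ball}
0<\norm{f(x)}^p\le2\norm{f(e)}^p,\quad x\in B_e.
\end{equation}
For $E\subset\Mt$ finite, set $h_E=\max_{e\in E}\varphi_e$, with $h_\emptyset=0$, and $f_E=h_Ef$. Then $0\le h_E\le1$, and $f_E$ agrees with $f$ on $E$. We claim that
\begin{equation}\label{eq:lip}
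\Lip(f_E)^p\le\Lip(f)^p+2t^{-p}.
\end{equation}

Take $x$, $y\in\Mt$ with $h_E(x)\ge h_E(y)$. If $h_E(x)=0$, then $f_E(x)=f_E(y)=0$. Otherwise, choose $e\in E$ with $h_E(x)=\varphi_e(x)>0$. Then $x\in B_e$ and
\[
0\le h_E(x)-h_E(y)\le\varphi_e(x)-\varphi_e(y)\le\frac{d(x,y)}{t\norm{f(e)}}.
\]
Together with \eqref{eq:ball} and the identity
\[
f_E(x)-f_E(y)=h_E(y)\bigl(f(x)-f(y)\bigr)+\bigl(h_E(x)-h_E(y)\bigr)f(x),
\]
this gives \eqref{eq:lip}.

The bound \eqref{eq:lip} does not depend on $E$. Since $\Vt$ is finitely determined and $f\notin\Vt$, there is a finite set $E$ with $f_E\notin\Vt$. Take a minimal one. It is nonempty because $f_\emptyset=0$, so we may pick $e\in E$ and put
\[
g=f_E-f_{E\setminus\{e\}}.
\]
By minimality, $g\notin\Vt$. In particular, $g\ne0$. As $g$ vanishes wherever $\varphi_e$ does, we have $f(e)\neq0$ and, by \eqref{eq:ball}, $\supp(g)\subset B_e\subset\{f\neq0\}$.

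If $f$ is bounded, we choose $t$ at the outset so that also $2t\sup_x\norm{f(x)}\le r$, and then $g$ is as required. In general, $g$ is a Lipschitz map with bounded support. Hence it is bounded, and we apply the bounded case to $g$.
\end{proof}

\begin{theorem}\label{thm:loc}
Let $\Vt$ be a finitely determined subspace of $\Lip(\Mt,\XX)$. If $f\in\Lip(\Mt,\XX)$ vanishes at every singular point of $\Vt$, then $f\in\Vt$.
\end{theorem}

\begin{proof}
Suppose that $f\notin\Vt$. Starting from $f_0=f$, Lemma~\ref{lem:cut} gives Lipschitz maps $f_n\notin\Vt$ with
\[
\supp(f_n)\subset\{f_{n-1}\neq0\},\quad\diam(\supp(f_n))\le1/n,\quad n\ge1.
\]
These supports are nonempty, closed and nested, so by completeness they have a common point $z$. Every neighbourhood of $z$ contains one of them, so $z$ is singular. But $z\in\supp(f_1)\subset\{f\neq0\}$, a contradiction.
\end{proof}

\section{The approximation property}\label{sec:AP}\noindent
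Recall that a $p$-Banach space has the \emph{approximation property} if its identity map is a limit of bounded finite-rank operators in the topology of uniform convergence on compact sets. Our goal is the following result.

\begin{theorem}[{\cite[Theorem 5.1]{AABC}}]\label{thm:main}
Let $0<p\le1$. If a complete metric space $\Mt$ has only finitely many accumulation points, then $\F_p(\Mt)$ has the approximation property.
\end{theorem}

We first recall the defining properties of $\F_p(\Mt)$; see \cite[Theorem 4.5]{AACD20}. Fix a base point $0\in\Mt$. The $p$-Banach space $\F_p(\Mt)$ comes with an isometric embedding $\delta\colon\Mt\to\F_p(\Mt)$ such that $\delta(0)=0$ and $\Span\delta(\Mt)$ is dense. For each $p$-Banach space $\XX$ and each $f\in\Lip(\Mt,\XX)$, there is a unique bounded linear operator $T_f\colon\F_p(\Mt)\to\XX$ with
\[
T_f(\delta(x))=f(x)-f(0),\quad x\in\Mt,
\]
and $\norm{T_f}=\Lip(f)$. The map $f\mapsto T_f$ is linear, and $T_\delta$ is the identity.

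If $f$ and $g$ agree on a set $E$ containing $0$, then $T_f-T_g$ vanishes on $\Span\delta(E)$. Therefore, for all $\mu\in\F_p(\Mt)$,
\begin{equation}\label{eq:agree}
\norm{T_f\mu-T_g\mu}^p\le\bigl(\Lip(f)^p+\Lip(g)^p\bigr)\dist\bigl(\mu,\Span\delta(E)\bigr)^p.
\end{equation}

Let $\At$ be the set of all $f\in\Lip(\Mt,\F_p(\Mt))$ such that $T_f$ can be approximated, uniformly on each compact set, by bounded finite-rank operators on $\F_p(\Mt)$. It is a linear subspace, and it contains every Lipschitz map with values in a finite-dimensional subspace. We have to show that $\delta\in\At$.

\begin{lemma}\label{lem:A}
The space $\At$ is finitely determined.
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz, and suppose that on each finite set it agrees with some $g\in\At$ with $\Lip(g)\le C$. Let $W\subset\F_p(\Mt)$ be compact and $\varepsilon>0$. Finitely many balls of radius $\varepsilon$ with centres in $\Span\delta(\Mt)$ cover $W$. So there is a finite set $E\ni0$ such that $\dist(\mu,\Span\delta(E))\le\varepsilon$ for all $\mu\in W$. Choose $g$ for this $E$, and then a bounded finite-rank operator $S$ within $\varepsilon$ of $T_g$ on $W$. By \eqref{eq:agree},
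\[
\norm{T_f\mu-S\mu}^p\le\bigl(\Lip(f)^p+C^p+1\bigr)\varepsilon^p,\quad\mu\in W.
\]
Hence $f\in\At$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Lipschitz map supported in a single point takes its values in a line, so it belongs to $\At$. Hence no isolated point of $\Mt$ is singular for $\At$, and the set $Z$ of singular points is finite. Choose $s>0$ such that distinct points of $Z$ are at distance at least $s$, and put
\[
u(x)=\sum_{z\in Z}\max\left\{0,\,1-\frac{d(x,z)}{s}\right\}\delta(z),\quad x\in\Mt.
\]
The map $u$ is Lipschitz with values in a finite-dimensional subspace, so $u\in\At$. The map $\delta-u$ vanishes on $Z$, so $\delta-u\in\At$ by Lemma~\ref{lem:A} and Theorem~\ref{thm:loc}. Thus $\delta\in\At$.
\end{proof}

\section{Further applications}\label{sec:more}\noindent
A metric space is \emph{scattered} if each of its nonempty subsets has a relatively isolated point. The next theorem was known for $p=1$ \cite[Section 2]{ANPP}, and for all $p$ when $\Mt$ is proper \cite[Theorem 4.3]{AABC}. The removal of an isolated singular point in its proof is modelled on the classical proof of the Wiener--Ditkin theorem in spectral synthesis; see \cite[Section 7.2]{Rudin}.

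\begin{theorem}\label{thm:scattered}
Let $0<p\le1$. If $\Mt$ is a complete scattered metric space, then $\F_p(\Mt)$ has the approximation property.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:A} and Theorem~\ref{thm:loc}, it suffices to show that the set $Z$ of singular points of $\At$ is empty. If it is not, there are $z\in Z$ and $s>0$ such that the open ball $U$ with centre $z$ and radius $s$ meets $Z$ only in $z$. Pick a Lipschitz map $f\notin\At$ supported in $U$, and put
\[
u(x)=\max\left\{0,\,1-\frac{d(x,z)}{s}\right\}f(z),\quad x\in\Mt.
\]
Then $u\in\At$. The map $f-u$ vanishes at $z$ and outside $U$, hence on $Z$. By Theorem~\ref{thm:loc}, $f-u\in\At$. So $f\in\At$, a contradiction.
\end{proof}

For $K\subset\Mt$, let $\F_p(K;\Mt)$ be the closed linear span of $\delta(K)$ in $\F_p(\Mt)$. For $p=1$, the following is the intersection theorem of Aliaga and Perneck\'a \cite[Theorem 3.3]{AP}, extended to unbounded spaces in \cite[Theorem 2.1]{APPP}. For $p<1$ it gives a positive answer to \cite[Question 6.4]{AABC}.

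\begin{theorem}
Let $0<p\le1$, let $(K_i)_{i\in I}$ be a nonempty family of closed subsets of a complete metric space $\Mt$, and let $K=\bigcap_{i\in I}K_i$. Then
\[
\bigcap_{i\in I}\F_p(K_i;\Mt)=\F_p(K;\Mt).
\]
\end{theorem}

\begin{proof}
Adding $0$ to every $K_i$ changes neither side, so we assume that $0\in K$. One inclusion is obvious. For the other, take $\mu$ in the left-hand side, and let $Q$ be the quotient map onto the $p$-Banach space $\XX=\F_p(\Mt)/\F_p(K;\Mt)$. By \eqref{eq:agree} and the density of $\Span\delta(\Mt)$, the space
\[
\Vt=\{f\in\Lip(\Mt,\XX)\colon T_f\mu=0\}
\]
is finitely determined.

If $z\notin K$, then $\Mt\setminus K_i$ is a neighbourhood of $z$ for some $i$. A Lipschitz map $f$ supported in this neighbourhood vanishes on $K_i$. Then $T_f$ vanishes on $\F_p(K_i;\Mt)$, so $f\in\Vt$. Thus all singular points of $\Vt$ lie in $K$, where $Q\circ\delta$ vanishes. By Theorem~\ref{thm:loc}, $Q\mu=T_{Q\circ\delta}\,\mu=0$.
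\end{proof}

\section{Open questions}\noindent
The constant in \eqref{eq:lip} grows as the balls shrink, so the proof gives no bound on the norms of the approximating operators. This is to be expected: the recent preprint \cite{OpenAI} constructs a uniformly discrete metric space $\Mt$ for which $\F_1(\Mt)$ fails the bounded approximation property.

Free $p$-spaces can also be formed over $p$-metric spaces, in which only $d^p$ is required to satisfy the triangle inequality. There the functions $d(\cdot,e)$ need not be Lipschitz, and the proof of Lemma~\ref{lem:cut} breaks down. We do not know the answer to the following question.

\begin{question}
Let $0<p<1$, and let $\Mt$ be a complete discrete $p$-metric space. Must $\F_p(\Mt)$ have the approximation property?
\end{question}

\end{document}
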